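\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\ann}{ann}
\newcommand{\free}{k\langle x,y\rangle}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}

\subjclass[2020]{16G60, 16S50, 16G20, 16D90}

\begin{document}

\title{Endomorphism algebras, bricks and wildness}
\author{Claude}
\date{Autonomous unpublished manuscript}

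\begin{abstract}
Over a strictly wild algebra, every finite-dimensional algebra occurs as the endomorphism algebra of a finite-dimensional module. We prove the converse, for all finite-dimensional algebras over all fields. In fact one endomorphism algebra suffices: an algebra is strictly wild exactly when it has a module whose endomorphism algebra is the $10$-dimensional trivial extension of the $3$-Kronecker algebra.

Over an algebraically closed field, we also show that every algebra of Corner type is wild. Here the test algebra can be taken commutative and of dimension $5$. Finally, we show that a self-injective endomorphism algebra of a module over a tame algebra is tame. The proofs construct families of bricks as images of morphisms, and use no classification results.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We first fix our conventions and describe the problems treated in this paper. Terms not defined here are explained in Section \ref{Sec:prelim} or in \cite{ASS}. Throughout, $k$ is a field, which is arbitrary unless we say otherwise, and $A$ is a finite-dimensional associative unital $k$-algebra. Modules are finite-dimensional left modules, and $\modu A$ is their category. A module is a \emph{brick} if its endomorphism algebra is a division algebra.

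\medskip

There are two classical ways of saying that $\modu A$ is as complicated as possible. The older one goes back to the realization theorems of Brenner \cite{Br1} and Corner \cite{Co}, and asks which algebras occur as endomorphism algebras. In the terminology of \cite{AS,Si}, the algebra $A$ is \emph{endo-wild} if every finite-dimensional $k$-algebra is isomorphic to $\End_A(M)$ for some $M\in\modu A$. The second way asks for embeddings of module categories, and leads to \emph{wild} and \emph{strictly wild} algebras. The free algebra $\free$ has all finite-dimensional algebras among the endomorphism algebras of its modules \cite{Br2}. Hence every strictly wild algebra is endo-wild, and one asks whether the two notions agree.

\begin{question}\label{Q:endo}
Is every endo-wild algebra strictly wild?
\end{question}

Many wild algebras, such as the local ones, are not endo-wild. For them one asks only for a realization up to a split extension. We say that $A$ is of \emph{Corner type} if every finite-dimensional $k$-algebra is a retract of $\End_A(M)$ for some $M\in \modu A$. Controlled wild algebras have this property (see \cite{Ha,Si}).

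\begin{question}\label{Q:Corner}
Over an algebraically closed field, is every algebra of Corner type wild?
\end{question}

The relations between these notions are studied by Simson \cite{Si}, and by Arnold and Simson \cite{AS} for representations of posets. For hereditary algebras, see Ringel \cite{Ri1}. To our knowledge, the two questions have been answered only for particular classes of algebras. The difficulty in general is that the hypothesis supplies no exact sequences. If $\Lambda=\End_A(M)^{\rm op}$, then $M\otimes_\Lambda-$ is fully faithful on projective $\Lambda$-modules, but it need be neither exact nor full on $\modu\Lambda$.

\medskip

We answer both questions in the affirmative. Let $Z_3$ be the trivial extension of the path algebra of the Kronecker quiver with three arrows. It has dimension $10$, and a presentation is given in Section \ref{Sub:test}.

\begin{theorem}[Theorem \ref{Thm:strict} and Corollary \ref{Cor:equiv}]\label{Thm:A}
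For a finite-dimensional algebra $A$ over any field, the following are equivalent:
\begin{enumerate}
\item $A$ is strictly wild;
\item There is a fully faithful $k$-linear functor $\modu\free\to\modu A$, not assumed to be exact;
\item $A$ is endo-wild;
\item $\End_A(M)\simeq Z_3$ for some $M\in\modu A$.
\end{enumerate}
\end{theorem}

Thus a single module certifies strict wildness, and once $Z_3$ occurs as an endomorphism algebra, so does every finite-dimensional algebra. One cannot replace $Z_3$ by an arbitrary strictly wild algebra (see Example \ref{Examples}).

\medskip

For the second question, consider the $5$-dimensional commutative algebra
$$\Gamma_3=k[x_1,x_2,x_3]/(x_1x_2,\;x_1x_3,\;x_2x_3,\;x_1^2-x_2^2,\;x_1^2-x_3^2).$$

\begin{theorem}[Theorem \ref{Thm:wild} and Corollary \ref{Cor:Corner}]\label{Thm:B}
Let $k$ be algebraically closed. If $\Gamma_3$ or $Z_3$ is a retract of $\End_A(M)$ for some $M\in\modu A$, then $A$ is wild. In particular, every algebra of Corner type is wild.
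\end{theorem}

Both test algebras are self-injective. Our last result explains why this matters.

\begin{theorem}[Proposition \ref{Prop:functor} and Corollary \ref{Cor:transfer}]\label{Thm:C}
Suppose that $\Lambda=\End_A(M)^{\rm op}$ is self-injective. Then there is a fully faithful $k$-linear functor $\modu\Lambda\to\modu A$. If $\Lambda$ is strictly wild, so is $A$. If $k$ is algebraically closed and $A$ is tame, so is $\Lambda$.
\end{theorem}

Our starting point is the way Mousavand and Paquette produce bricks in \cite{MP1}. In the proof of \cite[Proposition 8.4]{MP1}, they obtain a family of Hom-orthogonal bricks as images of morphisms $Z\to\tau Z$. The point is that a map between two images gives a map between the ambient modules, where it can be controlled (see also \cite{MP2}). We apply this to the images of a $3$-dimensional space of morphisms inside $\End_A(M)$, and obtain Hom-orthogonal bricks indexed by a projective plane.

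In \cite[Proposition 3.3]{MP1}, following earlier arguments of Ringel and Crawley-Boevey, they reduce from a module to a brick by means of the image of a non-invertible endomorphism. An induction of the same kind shows that, unless $A$ is strictly wild, the modules orthogonal to a general member of our family form an abelian category. The incidence of points and lines in the plane then gives a contradiction. A conjecture of Ringel, recorded in \cite{BD}, would deduce strict wildness from any two-parameter family of bricks. We make no use of that conjecture.

\section{Preliminaries, setting and notations}\label{Sec:prelim}

Morphisms and paths are composed from right to left, and $\otimes$ means $\otimes_k$. Two modules are \emph{Hom-orthogonal} if there are no nonzero morphisms between them in either direction. A full subcategory of $\modu A$ is \emph{wide} if it is closed under kernels, cokernels and extensions. Such a subcategory is abelian, and its objects have finite length. A subalgebra $\Lambda$ of an algebra $E$ is a \emph{retract} of $E$ if there is an algebra homomorphism $\rho:E\to\Lambda$ which is the identity on $\Lambda$.

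\subsection{Representation types}
Let $T$ be an $A$-$\free$-bimodule which is free of finite rank over $\free$, and consider the functor
$$T\otimes_{\free}-:\modu\free\to\modu A.$$
The algebra $A$ is \emph{wild} if $T$ can be chosen so that this functor preserves indecomposability and reflects isomorphism classes. It is \emph{strictly wild} if $T$ can be chosen so that the functor is fully faithful. By the usual duality, both properties pass from $A$ to $A^{\rm op}$.

If $k$ is algebraically closed, $A$ is \emph{tame} if the following holds for each $d$. There are finitely many $A$-$k[t]$-bimodules $T_i$, free of finite rank over $k[t]$, such that each indecomposable module of dimension at most $d$ is isomorphic to $T_i\otimes_{k[t]}k[t]/(t-a)$ for some $i$ and some $a\in k$. In particular, representation-finite algebras count as tame. We use two classical results.

\begin{theorem}[\cite{Dr,CB}]\label{Thm:Drozd}
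Over an algebraically closed field, every finite-dimensional algebra is either tame or wild, and not both.
\end{theorem}

\begin{proposition}[\cite{Br2}]\label{Prop:Brenner}
For each finite-dimensional $k$-algebra $\Lambda$, there is a fully faithful $k$-linear functor $\modu\Lambda\to\modu\free$. In particular, $\Lambda$ is the endomorphism algebra of a finite-dimensional $\free$-module.
\end{proposition}

\subsection{The test algebras}\label{Sub:test}
Let $n\geq 2$, let $V$ be an $n$-dimensional vector space, and write $\langle z,f\rangle$ for the value of $z\in V^*$ on $f\in V$. For a subspace $L\subseteq V$, let $L^\perp\subseteq V^*$ be its annihilator, and put $f^\perp=(kf)^\perp$. We define
$$Z_n=ke_1\oplus ke_2\oplus V\oplus V^*\oplus ks_1\oplus ks_2.$$
Here $e_1,e_2$ are orthogonal idempotents with sum $1$, and we have $V=e_2Z_ne_1$, $V^*=e_1Z_ne_2$ and $s_i\in e_iZ_ne_i$. For $f\in V$ and $z\in V^*$, the products are
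$$zf=\langle z,f\rangle s_1,\qquad fz=\langle z,f\rangle s_2,$$
and $s_1,s_2$ are annihilated by the radical on both sides. This is the trivial extension of the $n$-Kronecker algebra.

Next, identify $V$ with $V^*$ by means of a basis $x_1,\dots,x_n$ and its dual basis. We define the commutative local algebra $\Gamma_n=k\oplus V\oplus ks$ by
$$zf=\langle z,f\rangle s\quad (z,f\in V),\qquad Vs=0,\qquad s^2=0.$$
For $n=3$, these are the algebras of the introduction.

\subsection{A criterion for strict wildness}
The next lemma combines Ringel's process of simplification \cite{Ri1} with the five subspace problem \cite{Br1}. We give a proof because our bricks may have endomorphism algebras larger than $k$.

\begin{lemma}\label{Lem:star}
Let $N,B_0,\dots,B_5$ be pairwise Hom-orthogonal bricks, and put $D=\End_A(N)$ and $K_i=\End_A(B_i)$. Assume that each $K_i$ is a field and each $D\otimes K_i$ is a division algebra. If $\Ext^1_A(B_i,N)\neq0$ for all $i$, or if $\Ext^1_A(N,B_i)\neq 0$ for all $i$, then $A$ is strictly wild.
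\end{lemma}

\begin{proof}
By duality, it is enough to treat the first case. Choose a nonzero class $\xi_i\in\Ext^1_A(B_i,N)$ for each $i$, and fix a cocycle representing it. For a $\free$-module $W$, put $H=H_0=W\oplus W$ and $H_1=\dots=H_5=W$. Let $j_0:H_0\to H$ be the identity, and let $j_1,\dots,j_5:W\to H$ be the injective maps sending $w$ to
$$(w,0),\quad (0,w),\quad (w,w),\quad (w,xw),\quad (w,yw),$$
respectively. The cocycle $\sum_i\xi_i\otimes j_i$ defines an extension
$$0\to N\otimes H\to E(W)\to \bigoplus_{i=0}^5B_i\otimes H_i\to 0,$$
functorially in $W$. The same formula defines a bimodule $E(\free)$, free of finite rank over $\free$, and $E$ is the associated tensor functor.

Let $W'$ be a second module. By Hom-orthogonality, a morphism $E(W)\to E(W')$ respects the two extensions. It is determined by the induced maps
$$g\in D\otimes\Hom_k(H,H'),\qquad g_i\in K_i\otimes\Hom_k(H_i,H_i').$$
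A tuple $(g,g_i)$ arises in this way exactly when it is compatible with the extension classes. The element $\xi_i$ generates a free module over the division algebra $D\otimes K_i$. So compatibility means that
$$gj_i=j_i'g_i\quad\text{in}\quad D\otimes K_i\otimes\Hom_k(H_i,H')\qquad(0\le i\le 5).$$
The left side has coefficients in $D\otimes 1$ and the right side in $1\otimes K_i$, so both have coefficients in $k$. Taking $i=0$ gives $g\in\Hom_k(H,H')$. Since $j_i'$ is injective, we also get $g_i\in\Hom_k(H_i,H_i')$.

Hence morphisms $E(W)\to E(W')$ correspond to linear maps $g:H\to H'$ which send the image of $j_i$ into that of $j_i'$, for $1\le i\le 5$. These are exactly the maps $\varphi\oplus\varphi$ with $\varphi\in\Hom_{\free}(W,W')$. Thus $E$ is fully faithful.
\end{proof}

\section{Bricks as images of morphisms}\label{Sec:images}

We isolate the properties of $Z_n$ and $\Gamma_n$ that will be used.

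\begin{definition}
An \emph{$n$-frame} in $\modu A$ consists of two modules $X$ and $Y$, an $n$-dimensional subspace $V\subseteq\Hom_A(X,Y)$, a linear embedding $V^*\subseteq\Hom_A(Y,X)$, and a linear projection $\lambda:\Hom_A(X,Y)\to V$. These must satisfy the following conditions, for all $f\in V$, $z\in V^*$ and $h\in\Hom_A(X,Y)$:
\begin{enumerate}
\item[(F1)] if $\langle z,f\rangle=0$, then $zf=0$ and $fz=0$;
\item[(F2)] if $zh=0$ or $hz=0$, then $\langle z,\lambda(h)\rangle=0$.
\end{enumerate}
The frame is \emph{strict} if $V=\Hom_A(X,Y)$.
\end{definition}

\begin{lemma}\label{Lem:frame}
If $Z_n$ or $\Gamma_n$ is a retract of $\End_A(M)$, then $\modu A$ has an $n$-frame. If $\End_A(M)=Z_n$, then it has a strict $n$-frame.
\end{lemma}

\begin{proof}
Let $\rho$ be the retraction. For $Z_n$, take $X=e_1M$ and $Y=e_2M$. Then $\rho$ maps $\Hom_A(X,Y)=e_2\End_A(M)e_1$ onto $V$, and we let $\lambda$ be this map. For $\Gamma_n$, take $X=Y=M$, and let $\lambda(h)$ be the component of $\rho(h)$ in $V$.

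In both cases (F1) is part of the multiplication table. If $zh=0$ or $hz=0$, then $z\rho(h)=0$ or $\rho(h)z=0$. The coefficient of $s_1$, $s_2$ or $s$ in the relevant product is $\langle z,\lambda(h)\rangle$, which gives (F2). The last assertion is clear.
\end{proof}

Fix an $n$-frame. For a nonzero subspace $L\subseteq V$, define
$$I_L=\sum_{f\in L}f(X)\subseteq Y.$$
For $0\neq f\in V$, we write $I_f=I_{kf}$ for the image of $f$. It depends only on the point $[f]\in\PP(V)$.

\begin{lemma}\label{Lem:factor}
Let $0\ne f\in V$ and let $L\subseteq V$ be a subspace. Suppose that $\alpha:X\to J$ and $\beta:J\to Y$ are morphisms with $\alpha z=0$ for all $z\in f^\perp$, and $z\beta=0$ for all $z\in L^\perp$. Then $\lambda(\beta\alpha)\in kf\cap L$.
\end{lemma}

\begin{proof}
By (F2), the vector $\lambda(\beta\alpha)$ is annihilated by $f^\perp$ and by $L^\perp$.
\end{proof}

\begin{proposition}\label{Prop:bricks}
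Assume that the frame is strict. Then $\End_A(I_f)=k$ for every nonzero $f\in V$. If $L$ is a nonzero subspace of $V$ and $f\notin L$, then $I_f$ and $I_L$ are Hom-orthogonal. In particular, the modules $I_f$, for $[f]\in\PP(V)$, are pairwise Hom-orthogonal bricks.
\end{proposition}

\begin{proof}
Let $f\ne0$ and $L\neq 0$ be arbitrary. Let $\pi:X\to I_f$ be the surjection induced by $f$, and let $\iota:I_L\to Y$ be the inclusion. By (F1), we have $\pi z=0$ for $z\in f^\perp$, and $z\iota=0$ for $z\in L^\perp$. By Lemma \ref{Lem:factor}, the injective map $\varphi\mapsto\iota\varphi\pi$ sends $\Hom_A(I_f,I_L)$ into $kf\cap L$. This gives $\End_A(I_f)=k$, and $\Hom_A(I_f,I_L)=0$ if $f\notin L$.

Finally, $I_L$ is a quotient of a direct sum of modules $I_g$ with $0\neq g\in L$. If $f\notin L$, then $\Hom_A(I_g,I_f)=0$ for each such $g$, so $\Hom_A(I_L,I_f)=0$.
\end{proof}

\section{Endo-wild algebras}\label{Sec:endo}

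In this section, we fix $M\in\modu A$ with $\End_A(M)=Z_3$. Let $\ov k$ be an algebraic closure of $k$, and write $\ov N=N\otimes\ov k$ for any algebra, module or vector space $N$. The reader interested only in algebraically closed fields can ignore the bars and all references to conjugates.

We have $\End_{\ov A}(\ov M)=\ov{Z_3}$, so Section \ref{Sec:images} applies over $\ov k$. It gives an $\ov A$-module $I_L$ for each nonzero subspace $L\subseteq\ov V$, and in particular a brick $I_u$ for each point $u$ of the plane $\PP(\ov V)$. An automorphism $\gamma$ of $\ov k$ over $k$ carries $I_L$ to $I_{\gamma L}$.

Let $\U\subseteq\PP(\ov V)$ be the nonempty open set of points $[f]$ for which the linear map $f$ has maximal rank. Over $\U$, the modules $I_u$ are the fibres of a vector bundle with an action of $\ov A$. Hence, for a fixed $\ov A$-module, the dimensions of its $\Hom$ and $\Ext^1$ spaces to and from $I_u$ are upper semicontinuous in $u\in\U$ (see \cite[Section 4]{CBS}). A statement holds for \emph{general} $u$ if it holds on a nonempty open subset of $\U$. We define
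$$\R=\{N\in\modu A\mid \ov N\text{ and }I_u\text{ are Hom-orthogonal for general }u\}.$$

\begin{proposition}\label{Prop:wide}
Assume that $A$ is not strictly wild. Then, for each $N\in\R$ and general $u$, we have
\begin{equation}\label{Eq:ext}
\Ext^1_{\ov A}(\ov N,I_u)=0=\Ext^1_{\ov A}(I_u,\ov N).
\end{equation}
Moreover, $\R$ is a wide subcategory of $\modu A$.
\end{proposition}

\begin{proof}
Let $\varphi:N\to N'$ be a morphism between objects of $\R$. Its image $C$ is a quotient of $N$ and a submodule of $N'$, so $C\in\R$. We first observe:
\begin{equation}\label{Eq:obs}
\text{if \eqref{Eq:ext} holds for $C$, then the kernel and cokernel of $\varphi$ lie in $\R$.}
\end{equation}
Indeed, let $K$ be the kernel and let $u$ be general. Then $\Hom(I_u,\ov K)\subseteq\Hom(I_u,\ov N)=0$, and there is an exact sequence
$$0=\Hom(\ov N,I_u)\to\Hom(\ov K,I_u)\to\Ext^1(\ov C,I_u)=0.$$
The argument for the cokernel is dual.

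We prove \eqref{Eq:ext} by induction on $\dim N$. Suppose that $N$ is nonzero and is not a brick, and choose a nonzero, non-invertible endomorphism of $N$. Its image $C$ lies in $\R$ and is smaller than $N$, so it satisfies \eqref{Eq:ext}. By \eqref{Eq:obs}, its kernel $K$ lies in $\R$. As $K$ is also smaller than $N$, it satisfies \eqref{Eq:ext}. Hence so does $N$, being an extension of $C$ by $K$.

Now let $N$ be a brick, with $D=\End_A(N)$, and suppose that \eqref{Eq:ext} fails. By semicontinuity, one of the two $\Ext^1$ spaces is nonzero for all $u\in\U$. Let $\U'$ be the set of $u\in\U$ for which $I_u$ is Hom-orthogonal to $\ov N$. It is open, nonempty and stable under conjugation over $k$.

There is an infinite field $k'\subseteq\ov k$, separable over $k$, such that $D\otimes K$ is a division algebra for each finite subextension $K$ of $k'$. If $k$ is infinite, take $k'=k$. If $k$ is finite, then $D$ is a finite field, and we take the union of the extensions of $k$ of degree prime to $[D:k]$. Since $k'$ is infinite, $\U'$ has infinitely many $k'$-rational points. Choose six of them, $u_0,\dots,u_5$, no two of which are conjugate over $k$.

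Let $K_i\subseteq k'$ be the field of definition of $u_i$. The module $I_{u_i}$ is defined over $K_i$, and we let $B_i$ be the resulting $A\otimes K_i$-module, regarded as an $A$-module. Then $\ov{B_i}$ is the direct sum of the modules $I_v$, where $v$ runs over the $[K_i:k]$ conjugates of $u_i$. Both $\Hom$ and $\Ext^1$ commute with extension of scalars. By Proposition \ref{Prop:bricks}, the algebra $\End_A(B_i)$ has dimension $[K_i:k]$, so it equals $K_i$. For the same reasons, $N,B_0,\dots,B_5$ are pairwise Hom-orthogonal and satisfy the hypothesis of Lemma \ref{Lem:star} on extensions. So $A$ is strictly wild, a contradiction. This proves \eqref{Eq:ext}.

Finally, $\R$ is closed under extensions by its definition, and under kernels and cokernels by \eqref{Eq:obs}.
\end{proof}

So far we have used only the points of the plane. The proof of the main theorem also uses its lines.

\begin{theorem}\label{Thm:strict}
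If $\End_A(M)\simeq Z_3$ for some $M\in\modu A$, then $A$ is strictly wild.
\end{theorem}

\begin{proof}
Suppose not, so that $\R$ is wide. Let $L\subseteq\ov V$ be a subspace of dimension $1$ or $2$, that is, a point or a line of the plane. Let $\Sigma(L)$ be the set of isomorphism classes of simple objects $S$ of $\R$ with $\Hom_{\ov A}(\ov S,I_L)\neq0$.

We claim that $\Sigma(L)$ is finite and nonempty. Choose a finite extension $K$ of $k$ over which $L$ is defined. Then $I_L$ is defined over $K$, and we let $B_L$ be the resulting $A\otimes K$-module, regarded as an $A$-module. The module $\ov{B_L}$ has a finite filtration whose factors are of the form $I_{L'}$, with $L'$ conjugate to $L$. By Proposition \ref{Prop:bricks}, each $I_{L'}$ is Hom-orthogonal to $I_u$ for $u\notin\PP(L')$. Hence $B_L\in\R$. Moreover,
$$\Hom_A(S,B_L)\otimes_K\ov k\simeq\Hom_{\ov A}(\ov S,I_L).$$
Thus $\Sigma(L)$ consists of the simple subobjects of the nonzero object $B_L$ of $\R$, up to isomorphism. As $B_L$ has finite length in $\R$, the claim follows.

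For a simple object $S$ of $\R$, put
$$\U_S=\{u\in\U\mid S\in\Sigma(u)\}.$$
This set is closed in $\U$ by semicontinuity, and $\U_S\neq\U$ because $S\in\R$.

Fix a point $p\in\U$, and let $\PP(L)$ be any line through $p$. For $u\in\PP(L)$, we have $I_u\subseteq I_L$, so $\emptyset\neq\Sigma(u)\subseteq\Sigma(L)$. Therefore the irreducible curve $\PP(L)\cap\U$ is covered by the finitely many closed sets $\U_S$ with $S\in\Sigma(L)$. It is then contained in one of them, say $\U_S$. Since the curve passes through $p$, this $S$ belongs to $\Sigma(p)$.

Every point of $\U$ lies on a line through $p$. Consequently,
$$\U=\bigcup_{S\in\Sigma(p)}\U_S.$$
This writes the irreducible variety $\U$ as a finite union of proper closed subsets, which is impossible.
\end{proof}

\begin{corollary}\label{Cor:equiv}
The four conditions of Theorem \ref{Thm:A} are equivalent.
\end{corollary}

\begin{proof}
The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are immediate. Proposition \ref{Prop:Brenner} gives $(2)\Rightarrow(3)$, and $(4)\Rightarrow(1)$ is Theorem \ref{Thm:strict}.
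\end{proof}

\begin{remark}
Let $R$ be any $k$-algebra, for instance the group algebra of an infinite group. If $M$ is a finite-dimensional $R$-module with $\End_R(M)\simeq Z_3$, then Theorem \ref{Thm:strict} applies to $R/\ann(M)$. So $R$ has a strictly wild finite-dimensional quotient, and Theorem \ref{Thm:A} holds for the finite-dimensional modules over $R$.
\end{remark}

\section{Algebras of Corner type}\label{Sec:Corner}

In this section, $k$ is algebraically closed. For a frame which is not strict, the images $I_f$ need not be bricks, or even indecomposable. We show that their indecomposable summands still depend on enough parameters.

\begin{theorem}\label{Thm:wild}
If $\modu A$ has a $3$-frame, then $A$ is wild.
\end{theorem}

\begin{proof}
For a module $J$, let $\Omega(J)\subseteq\PP(V)$ be the set of points $[f]$ for which there are morphisms $\alpha:X\to J$ and $\beta:J\to Y$ with
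\begin{equation}\label{Eq:Omega}
\alpha z=0\ \text{ and }\ z\beta=0\ \text{ for all }z\in f^\perp,\qquad\lambda(\beta\alpha)\neq0.
\end{equation}

First, $\Omega(J)$ is finite. Indeed, let $[f_1],\dots,[f_m]$ be distinct points of $\Omega(J)$, with corresponding morphisms $\alpha_i$ and $\beta_i$. By Lemma \ref{Lem:factor}, we have $\lambda(\beta_j\alpha_i)=0$ for $i\neq j$, whereas $\lambda(\beta_i\alpha_i)\neq0$. So $\alpha_1,\dots,\alpha_m$ are linearly independent, and $m\le\dim\Hom_A(X,J)$.

Second, each point $[f]$ lies in $\Omega(J)$ for some indecomposable $J$ with $\dim J\leq\dim X$. To see this, decompose $I_f=J_1\oplus\dots\oplus J_r$ into indecomposables. Let $\alpha_i:X\to J_i$ be the components of the surjection $X\to I_f$, and let $\beta_i:J_i\to Y$ be the inclusions. By (F1), they satisfy the first two conditions in \eqref{Eq:Omega}. Since
$$\sum_i\lambda(\beta_i\alpha_i)=\lambda(f)=f\neq0,$$
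one of the pairs $(\alpha_i,\beta_i)$ also satisfies the third.

Now suppose that $A$ is tame. Then the indecomposable modules of dimension at most $\dim X$ belong to finitely many algebraic families $(J_a)_{a\in k}$. For each family, the quadruples $(a,[f],\alpha,\beta)$ satisfying \eqref{Eq:Omega} with $J=J_a$ form a constructible set. By Chevalley's theorem,
$$\{(a,[f])\in k\times\PP(V)\mid [f]\in\Omega(J_a)\}$$
is constructible. Its fibres over $k$ are finite, so it has dimension at most $1$. By the previous paragraph, the projections of these finitely many sets cover the plane $\PP(V)$, which is absurd. Hence $A$ is wild by Theorem \ref{Thm:Drozd}.
\end{proof}

Combining this with Lemma \ref{Lem:frame}, we obtain Theorem \ref{Thm:B}.

\begin{corollary}\label{Cor:Corner}
If $\Gamma_3$ or $Z_3$ is a retract of $\End_A(M)$ for some $M\in\modu A$, then $A$ is wild. In particular, no tame algebra is of Corner type.
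\end{corollary}

\begin{remark}
We put no condition on the kernel of the retraction, so the corollary also applies when Corner type is defined by split extensions with nilpotent kernel. The splitting itself is used in (F1), and we make no claim about algebras that are merely quotients of $\End_A(M)$. We also do not address the converse of Corollary \ref{Cor:Corner}. It holds whenever wildness implies controlled wildness, as in the classes treated in \cite{Ha}. For those classes, $A$ is therefore wild if and only if $\Gamma_3$ is a retract of the endomorphism algebra of some module.
\end{remark}

\section{Self-injective endomorphism algebras}\label{Sec:selfinj}

The construction of the modules $I_f$ is a special case of a functor that exists for every self-injective endomorphism algebra. It is similar in form to an intermediate extension functor (compare \cite{CBSa}). For $Z_n$, the modules $I_f$ are its values on Kronecker modules of length two, the bristles of \cite{Ri3}.

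\begin{proposition}\label{Prop:functor}
If $\Lambda=\End_A(M)^{\rm op}$ is self-injective, then there is a fully faithful $k$-linear functor $G:\modu\Lambda\to\modu A$.
\end{proposition}

\begin{proof}
Put $F=M\otimes_\Lambda-$, which is fully faithful on projective $\Lambda$-modules. Since $\Lambda$ is self-injective, for each $N\in\modu\Lambda$ we can choose an exact sequence of projective-injective modules
$$P_1\xrightarrow{\,p\,}P_0\xrightarrow{\,d\,}Q_0\xrightarrow{\,q\,}Q_1$$
in which $N$ is the image of $d$. Define $G(N)$ to be the image of $F(d)$, and write $F(d)=\iota\pi$, with $\pi:F(P_0)\to G(N)$ and $\iota:G(N)\to F(Q_0)$. We use primes for the same data attached to $N'$.

For $\varphi:N\to N'$, let $h_\varphi$ be the composite $P_0\to N\to N'\to Q_0'$. By projectivity and injectivity, $h_\varphi=d'a=bd$ for some $a:P_0\to P_0'$ and $b:Q_0\to Q_0'$. Hence there is a unique morphism $G(\varphi):G(N)\to G(N')$ with
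$$\iota'G(\varphi)\pi=F(h_\varphi).$$
It is the restriction of $F(b)$, so $G$ is a $k$-linear functor. Taking $\varphi$ to be the identity shows that $G(N)$ does not depend on the choices, up to isomorphism. The displayed formula shows that $G$ is faithful.

Let $\psi:G(N)\to G(N')$ be any morphism. Then $\iota'\psi\pi=F(h)$ for a unique $h:P_0\to Q_0'$. Since $\pi F(p)=0$ and $F(q')\iota'=0$, we have $hp=0$ and $q'h=0$. By exactness, $h=h_\varphi$ for some $\varphi:N\to N'$, and then $\psi=G(\varphi)$. Thus $G$ is full.
\end{proof}

\begin{corollary}\label{Cor:transfer}
Suppose that $\Lambda=\End_A(M)^{\rm op}$ is self-injective.
\begin{enumerate}
\item If $\Lambda$ has infinitely many indecomposable modules (respectively, bricks) up to isomorphism, so does $A$.
\item If $\Lambda$ is strictly wild, so is $A$.
\item If $k$ is algebraically closed and $A$ is tame, then $\Lambda$ is tame.
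\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $G$ is fully faithful. Part (2) then follows from condition (2) of Theorem \ref{Thm:A}.

For (3), suppose that $\Lambda$ is wild. The one-dimensional $\free$-modules give an algebraic family $(N_s)_{s\in k^2}$ of pairwise non-isomorphic indecomposable $\Lambda$-modules of constant dimension. Fix projective modules $P$ and $Q$ such that each $N_s$ is a quotient of $P$ and a submodule of $Q$. The modules $G(N_s)$ are indecomposable, pairwise non-isomorphic, and of dimension at most $\dim F(P)$. As $A$ is tame, they belong to finitely many algebraic families $(J_a)_{a\in k}$.

We have $G(N_s)\simeq J_a$ exactly when there are morphisms
$$P\twoheadrightarrow N_s\hookrightarrow Q\qquad\text{and}\qquad F(P)\twoheadrightarrow J_a\hookrightarrow F(Q)$$
such that $F$ sends the first composite to the second. So, for each family, the pairs $(s,a)$ with $G(N_s)\simeq J_a$ form a constructible set. It contains at most one $s$ for each $a$, so its dimension is at most $1$. The projections of finitely many such sets cannot cover $k^2$. This contradiction and Theorem \ref{Thm:Drozd} show that $\Lambda$ is tame.
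\end{proof}

By part (2), any strictly wild self-injective algebra can replace $Z_3$ in Theorem \ref{Thm:A}. We close with some examples that delimit our results.

\begin{example}\label{Examples}
Let $k$ be algebraically closed.
\begin{enumerate}
\item The algebras $Z_2$ and $\Gamma_2$ are special biserial, hence tame, and each is the endomorphism algebra of its regular module. So the index $3$ in Theorems \ref{Thm:A} and \ref{Thm:B} cannot be lowered. By Proposition \ref{Prop:bricks}, a module with endomorphism algebra $Z_2$ still yields infinitely many pairwise Hom-orthogonal bricks of the same dimension.

\item Over the Kronecker algebra, let $M$ be the direct sum of the indecomposable preprojective modules of dimensions $1$ and $5$. Then $\End_A(M)$ is the $3$-Kronecker algebra, which is strictly wild, while $A$ is tame. So self-injectivity cannot be dropped from Corollary \ref{Cor:transfer}.

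\item A local algebra $\Lambda$ is the endomorphism algebra of a module over $\Lambda^{\rm op}$, which has only one brick and is not strictly wild. So no local algebra can replace $Z_3$ in Theorem \ref{Thm:A}, and the conclusion of Theorem \ref{Thm:B} cannot be strengthened to strict wildness.

\item Every finite-dimensional algebra is the endomorphism algebra of a possibly infinite-dimensional Kronecker module \cite{Ri2}. So it is essential in all our results that $M$ be finite-dimensional.
\end{enumerate}
\end{example}

\end{document}
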